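# A short proof that two holonomy varieties meet infinitely often

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baba proved that two distinct marked Riemann surfaces of genus at least two carry countably infinitely many pairs of $\mathbb{CP}^1$-structures with equal holonomy. We give a short construction of infinitely many such pairs, using periods of quadratic differentials and the inverse function theorem. The pairs we construct are transverse intersection points of the holonomy varieties. They accumulate on the whole Thurston boundary, as Baba conjectured.

## 1. Introduction

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. Let $X\ne Y$ be marked Riemann surface structures on $\Sigma$, with equal or opposite orientations. Holonomy embeds the $\mathbb{CP}^1$-structures on $X$ as a closed submanifold $\chi_X$ of the $\mathrm{PSL}_2\mathbb C$-character variety, consisting of non-elementary representations (see [GKM]). So the pairs of structures on $X$ and $Y$ with the same holonomy are the points of $\chi_X\cap\chi_Y$.

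**Theorem 1** (Baba [B25]). *The set $\chi_X\cap\chi_Y$ is countably infinite.*

**Previous work.** Bers [Be] gives one point when the orientations are opposite. Tanigawa's theorem [Ta] gives infinitely many when $Y=\overline X$. Baba proved that $\chi_X\cap\chi_Y$ is always non-empty and discrete, hence at most countable [B23, Theorem C].

The new content of [B25] is infinitude, and its proof is the only one I know for general $X,Y$. It uses ergodicity of the Teichmüller flow, a uniform comparison of grafting rays with Teichmüller rays, and a uniform approximation by integral graftings. These steps solve the problem for surfaces near $X$ and $Y$. The path-lifting theorem [B23, Theorem A] then moves the solutions to $X$ and $Y$. For opposite orientations, [B25] also gives a shorter argument from [Ta] and path lifting.

**What is new.** We prove the following without any of those tools, and without using any result of [B23] or [B25]. Let $\mathcal{MF}$ be the space of measured foliations on $\Sigma$.

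**Theorem 2.** *For a dense set of $F\in\mathcal{MF}$, there is a sequence of transverse intersection points of $\chi_X$ and $\chi_Y$ converging to the boundary point $[F]$ of the Morgan–Shalen compactification.*

In particular the intersection is infinite. Theorem 1 follows, the upper bound being the earlier discreteness theorem, which we quote just as [B25] does. Since accumulation sets are closed, Theorem 2 also proves [B25, Conjecture 1.1]: *the accumulation set of $\chi_X\cap\chi_Y$ contains the Thurston boundary.*

**Outline.** For a large quadratic differential $q$, traces of the holonomy are approximately exponentials of periods of $\sqrt q$ (§3). We therefore look for differentials on $X$ and $Y$ whose periods differ by multiples of $2\pi i$. This Bohr–Sommerfeld condition is familiar for real opers [GW, §5]. We show that the difference of the two period maps is locally invertible (§4). This lets us match $6g-6$ traces exactly, and an elementary fact about polynomials then matches all the others (§5).

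## 2. Background

A *curve* is an essential simple closed curve. A *multicurve* is an isotopy class of disjoint unions of curves, possibly empty. A curve *transverse* to a foliation is required to avoid its singularities. Put $N=6g-6$. We use four known facts.

**(A)** [HM] Sending a holomorphic quadratic differential $q$ to its vertical foliation $|\operatorname{Re}\sqrt q|$ is a homeomorphism $Q(X)\to\mathcal{MF}$. We write $q_X$ for its inverse.

**(B)** [FLP, Exposés 5, 6] There are finitely many curves $\gamma$ whose intersection numbers $i(F,\gamma)$ determine $F$. A transverse curve $\gamma$ has measure $i(F,\gamma)$. If a foliation has only three-pronged singularities and no saddle connection, then it is unique up to isotopy in its class, and every curve is isotopic to a transverse one.

**(C)** [PS, RBC] The functions $t_\delta(\rho)=\operatorname{tr}\rho(\delta)$ on $\operatorname{Hom}(\pi_1\Sigma,\mathrm{SL}_2\mathbb C)$ generate a finitely generated integral domain $\mathcal A$ of transcendence degree $N$ over $\mathbb C$. The products $t_M=\prod_{\gamma\subset M}t_\gamma$, for multicurves $M$, form a linear basis of $\mathcal A$.

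**(D)** [MS, §2] For distinct multicurves $M,M'$, the closed set $\{F:i(F,M)=i(F,M')\}$ has measure zero, and so is nowhere dense. For $\delta\in\pi_1\Sigma$, the largest $i(F,M)$ among the multicurves occurring in $t_\delta$ equals $i(F,\delta)$.

## 3. Traces and periods

### 3.1. The trace along a transverse curve

Fix a spin structure on $\Sigma$, meaning a double cover of $T\Sigma\setminus0$ that is connected over each point. For each $W\in\{X,Y\}$, whatever its orientation, this cover defines a square root $K^{-1/2}$ of the holomorphic tangent bundle.

For $q\in Q(W)$, consider the equation $y''=qy$ for sections of $K^{-1/2}$, written in Fuchsian charts. Ratios of solutions define a $\mathbb{CP}^1$-structure on $W$, and each structure arises from exactly one $q$. The monodromy $\rho_W(q):\pi_1\Sigma\to\mathrm{SL}_2\mathbb C$ lifts the holonomy and depends holomorphically on $q$.

The following WKB estimate is classical (compare [GMN]). We need its sign to be the same on $X$ and $Y$.

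**Lemma 3.** *Let $\gamma$ be a smooth curve transverse to the vertical foliation of $q_0\in Q(W)$. For $q$ near $q_0$, choose the branch with $\operatorname{Re}\sqrt q(\dot\gamma)>0$. Then, uniformly in $q$ as $R\to+\infty$,*
$$t_\gamma\big(\rho_W(R^2q)\big)=\varepsilon_\gamma\exp\Big(R\int_\gamma\sqrt q+O(1/R)\Big).$$
*The error is holomorphic in $q$. The sign $\varepsilon_\gamma=\pm1$ depends only on the spin structure and the isotopy class of $\gamma$.*

*Proof.* Along $\gamma$, use the coordinate $\zeta=\int\sqrt q$ and write $y=u\,(d\zeta)^{-1/2}$. The equation becomes $u''=(R^2+\sigma)u$, where the Schwarzian term $\sigma$ is bounded and independent of $R$. The vector $w=e^{-R\zeta}(u+u'/R,\;u-u'/R)$ satisfies
$$w'=\big(\operatorname{diag}(0,-2R)+O(1/R)\big)w .$$
Since $\operatorname{Re}\zeta$ increases along $\gamma$, the forward propagator of the diagonal part has norm at most $1$. By variation of constants and Gronwall's inequality, the full propagator around $\gamma$ is $\operatorname{diag}(1,0)+O(1/R)$. This gives the formula, with $\varepsilon_\gamma$ the monodromy of the frame $(d\zeta)^{-1/2}$.

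Because $\operatorname{Re}d\zeta(\dot\gamma)>0$, the vector field $\partial_\zeta$ along $\gamma$ is homotopic to $\dot\gamma$ through nowhere vanishing fields. So $\varepsilon_\gamma=1$ exactly when $\dot\gamma$ lifts to a closed loop in the spin cover. ∎

### 3.2. Periods

Let $q\in Q(X)$ have simple zeros, and let $\hat X\to X$ be the branched double cover on which $\sqrt q$ is a holomorphic 1-form. Let $H\subset H^1(\hat X,\mathbb R)$ be the part that is odd under the covering involution. It has dimension $N$ and carries the symplectic cup product $\langle\,,\rangle$. We identify these spaces for nearby $q$.

The period map $Z_X(q)=[\sqrt q]\in H\otimes\mathbb C$ is holomorphic. Its derivative $v\mapsto[v/(2\sqrt q)]$ is an isomorphism onto the space $H^{1,0}$ of odd holomorphic forms. Since $\operatorname{Re}:H^{1,0}\to H$ is an isomorphism, $\alpha=\operatorname{Re}Z_X$ is a local coordinate on $Q(X)$. Write
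$$Z_X=\alpha+i\beta_X(\alpha),\qquad J_X=d\beta_X .$$
Then $H^{1,0}=\{u+iJ_Xu:u\in H\}$. This is a complex subspace, it contains $Z_X$, and it satisfies Riemann's bilinear relations. Hence
$$J_X^2=-1,\quad \beta_X=J_X\alpha,\quad \langle J_Xu,w\rangle=-\langle u,J_Xw\rangle,\quad \langle u,J_Xu\rangle>0\ \ (u\ne0).\tag{1}$$

Call $F\in\mathcal{MF}$ *generic* if

- $q_X(F)$ and $q_Y(F)$ have simple zeros and no vertical saddle connection, and
- the numbers $i(F,M)$ are distinct for distinct multicurves $M$.

A vertical saddle connection lifts to a cycle with nonzero, purely imaginary period, so it confines $\alpha$ to one of countably many hyperplanes. By (A), (D) and Baire's theorem, generic foliations are dense.

### 3.3. Common coordinates

Fix a generic $F_0$. By (B), a homeomorphism $X\to Y$ isotopic to the identity matches the vertical measured foliations of $q_X(F_0)$ and $q_Y(F_0)$. It lifts to a homeomorphism $h:\hat X\to\hat Y$ preserving $\operatorname{Re}\sqrt q$. Use $h$ to identify the two spaces $H$. Then (1) holds for $Y$ too, except that $\langle u,J_Yu\rangle<0$ if the orientations are opposite.

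A transverse curve $\gamma$ on $X$ has a closed lift on which $\operatorname{Re}\sqrt q>0$. Evaluation on this lift is an integral linear form $\ell_\gamma$ on $H$. The corresponding transverse curve on $Y$ gives the same form. Transversality is an open condition, so for $F$ near $F_0$,
$$\ell_\gamma\big(\operatorname{Re}Z_X(q_X(F))\big)=i(F,\gamma)=\ell_\gamma\big(\operatorname{Re}Z_Y(q_Y(F))\big).$$

Apply this to the finite family in (B). That family determines $F$, so its forms span $H^*$. Choose $\gamma_1,\dots,\gamma_N$ whose forms are a basis, and use them to identify $H$ with $\mathbb R^N$. On a small neighbourhood $U$ of $F_0$, the two surfaces then give the same coordinate
$$\alpha=\operatorname{Re}Z_X(q_X(F))=\operatorname{Re}Z_Y(q_Y(F))=\big(i(F,\gamma_j)\big)_{j=1}^N .$$
We regard $U$ as an open subset of $H$.

Now let $F\in U$ be any generic foliation and $\gamma$ any curve. Transverse representatives of $\gamma$ on $X$ and on $Y$ give two linear forms on $\mathbb R^N$ with rational coefficients. Both equal $i(\cdot,\gamma)$ near $F$, so they coincide. Call this form $\ell_\gamma$; it may depend on $F$. For $W\in\{X,Y\}$ and $q$ near $q_W(F)$, Lemma 3 gives
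$$t_\gamma\big(\rho_W(R^2q)\big)=\varepsilon_\gamma\exp\big(R\,\ell_\gamma(Z_W(q))+O(1/R)\big).\tag{2}$$

## 4. The difference of the period maps

Put $c=\beta_X-\beta_Y:U\to H$, so that $dc=J_X-J_Y$.

**Proposition 4.** *If $U$ is small enough, $dc$ is invertible on an open dense subset of $U$.*

If the orientations are opposite, then $\langle u,dc(u)\rangle>0$ for all $u\neq0$, and we are done. For the rest of this section assume that they agree. We need two lemmas. The first is a standard fact about flat surfaces (compare [MW]), and it is where we use $X\neq Y$.

**Lemma 5.** *We have $c(F_0)\ne0$.*

*Proof.* Let $\omega_X,\omega_Y$ be the square roots of $q_X(F_0),q_Y(F_0)$. If $c(F_0)=0$, they have the same periods. Fix a zero $x_0$ of $\omega_X$. Integrating along a path and its image under $h$, define
$$i\tau(x)=\int_{x_0}^x\omega_X-\int_{h(x_0)}^{h(x)}\omega_Y .$$
Then $\tau$ is a single-valued continuous real function on $\hat X$. It is odd, so it vanishes at every zero of $\omega_X$.

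Slide $h(x)$ along its vertical leaf by the signed distance $s\tau(x)$, for $0\le s\le1$. No regular point runs into a zero. Indeed, $h$ preserves the direction of the leaves. So if $x$ lies on a singular leaf at signed height $d$ from its zero, then $h(x)$ has a height $d'$ of the same sign, and the moving point has height $(1-s)d'+sd\neq0$.

We obtain a homotopy commuting with the involutions, whose final map is a translation in flat coordinates. This map descends to a holomorphic map $X\to Y$ homotopic to the identity, contradicting $X\ne Y$. ∎

The second lemma says that the image of $Z_X$ contains only radial lines through a general point. It is essentially a nondegeneracy property of the Donagi–Markman cubic [DM].

**Lemma 6.** *For all $q$ in an open dense subset of $Q(X)$, the following holds. If $q_s$ is a smooth path through $q$ and $Z_X(q_s)$ is affine in $s$, then its velocity $\dot q$ at $q$ lies in $\mathbb Cq$.*

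*Proof.* The odd form
$$\partial_s^2\sqrt{q_s}=\frac{2q\ddot q-\dot q^{\,2}}{4q^{3/2}}$$
has zero periods, and at most double poles at the ramification points of $\hat X$. It is therefore the differential of an odd function with at most simple poles there. Such a function equals $\theta/(2\sqrt q)$ for a holomorphic 1-form $\theta$ on $X$. Differentiating this expression shows that $v=\dot q$ and $r=2\ddot q$ satisfy
$$v^2=(\theta q'-2\theta'q)+rq\qquad\text{in }H^0(X,K^4).\tag{3}$$
Here primes are derivatives in a local coordinate, and the bracket is independent of that coordinate. It suffices to show that, for general $q$, equation (3) forces $v\in\mathbb Cq$.

*A special differential.* Suppose $q_*$ has divisor $2D+E$, where $D+E$ consists of distinct points, $\deg D=g$ and $h^0(K-D)=0$. Consider (3) for $q_*$. At a point of $D$ the right side vanishes, so $v$ does. Then $\theta q_*'$ vanishes to second order, so $\theta$ vanishes there too. Hence $\theta=0$. Now $v$ vanishes on $D+E$, so $v/q_*\in H^0(\mathcal O(D))$, which is $\mathbb C$ by Riemann–Roch.

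*Passing to general $q$.* Choose a hyperplane $Q_0\subset Q(X)$ not containing $q_*$. Equation (3) is weighted homogeneous in $(v,\theta,r)$, with weights $(1,2,2)$. Weighted projective space is complete, so the set of $q$ admitting a nonzero solution with $v\in Q_0$ is Zariski closed. This set misses $q_*$. Take $q$ outside it and outside $Q_0$. In any solution of (3), we can subtract a multiple of $q$ from $v$, and adjust $r$, to arrange $v\in Q_0$. The new $v$ is zero, as required.

*Existence of $q_*$.* There are three cases.

- If $X$ is the hyperelliptic curve $y^2=\prod_{j=1}^{2g+2}(x-e_j)$, take $q_*=\prod_{j=1}^g(x-e_j)\prod_{j=1}^{g-2}(x-a_j)\,dx^2/y^2$ with general $a_j$.

- If $X$ is a plane quartic, choose $p_0\in X$ on no bitangent or inflectional line. By Riemann–Hurwitz for the projection from $p_0$, there are two lines cutting out divisors $p_0+2p_j+e_j$ for $j=1,2$. These five points are distinct, and $p_0,p_1,p_2$ are not collinear. Take the product of the two corresponding 1-forms.

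- If $g\ge4$, take $D=p_1+\dots+p_g$ general. For nonzero integers $m_j$, the map $(p_j)\mapsto\sum m_jp_j$ to the Picard variety is dominant. So $L=2K-2D$ and each $L-p_j$ are general line bundles of their degrees, and $h^0(L)=g-3>h^0(L-p_j)=g-4$. A general $E\in|L|$ therefore avoids $D$. It is a general effective divisor of degree $2g-4\geq g$, so its points are distinct. ∎

*Proof of Proposition 4.* By Lemma 5, we may shrink $U$ so that $c$ never vanishes. Suppose the proposition fails. Then there is a non-empty open set on which $V=\ker dc$ has constant positive dimension and $q_X$ satisfies Lemma 6. From (1) we get three facts.

- The space $V$ is $J_X$-invariant, since $J_Xu=J_Yu$ implies $J_YJ_Xu=-u=J_XJ_Xu$. Hence its symplectic orthogonal $V^\perp$ is also invariant, and $H=V\oplus V^\perp$.
- The image of $dc$ is $V^\perp$, since $dc$ is skew for $\langle\,,\rangle$.
- We have $\alpha\notin V$, since $dc(\alpha)=c(\alpha)\ne0$.

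By the constant rank theorem, the image of $c$ is locally a manifold with tangent space $V^\perp$. So $V$ is locally constant along each fibre of $c$, and the fibre is locally an affine space parallel to $V$. (This is the classical argument for degenerate gradient maps; compare [HN].)

In such a fibre choose a point $a+b$ with $a\in V^\perp$ and $0\ne b\in V$. For $s$ near $1$, put $\beta(s)=\beta_X(a+sb)$. By (1),
$$\dot\beta=J_Xb\in V,\qquad \beta-s\dot\beta=J_Xa\in V^\perp .$$
Differentiating both relations gives $\ddot\beta\in V\cap V^\perp=0$. So $Z_X$ is affine along this path. By Lemma 6, $b+iJ_Xb$ is a nonzero complex multiple of $\alpha+iJ_X\alpha$ at $\alpha=a+b$. Thus $\alpha\in\operatorname{span}_{\mathbb R}(b,J_Xb)\subset V$, a contradiction. ∎

## 5. Proof of Theorem 2

Choose a generic $F\in U$ at which $dc$ is invertible. Such $F$ exist arbitrarily near every generic $F_0$, so they are dense in $\mathcal{MF}$. Write $t_j=t_{\gamma_j}$.

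**Step 1: $N$ traces agree exactly.** Near $p=(q_X(F),q_Y(F))$, define the holomorphic map
$$P(q,\tilde q)=Z_X(q)-Z_Y(\tilde q)\in\mathbb C^N .$$
Then $P(p)=ic(F)$. In the coordinates $\alpha$ on the two factors,
$$dP(u,\tilde u)=(u-\tilde u)+i(J_Xu-J_Y\tilde u),$$
so $dP$ is invertible at $p$. By (2), there are holomorphic maps $P_R=P+O(R^{-2})$ on a fixed neighbourhood of $p$ whose components satisfy
$$\frac{t_j(\rho_X(R^2q))}{t_j(\rho_Y(R^2\tilde q))}=\exp\big(R\,P_{R,j}(q,\tilde q)\big).$$

Put $R_k=k\cdot k!$, and choose $m_k\in k!\,\mathbb Z^N$ with $2\pi m_k/R_k\to c(F)$. Cauchy's estimates give $P_{R_k}\to P$ in $C^1$ near $p$. So for large $k$ the inverse function theorem gives points $p_k=(q_k,\tilde q_k)\to p$ with
$$R_kP_{R_k}(p_k)=2\pi i\,m_k .$$
Set $\rho_k=\rho_X(R_k^2q_k)$ and $\tilde\rho_k=\rho_Y(R_k^2\tilde q_k)$. Then $t_j(\rho_k)=t_j(\tilde\rho_k)$ for $j=1,\dots,N$.

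**Step 2: all functions agree asymptotically.** Let $\gamma$ be any curve. Since $\ell_\gamma$ has rational coefficients, $\ell_\gamma(m_k)\in\mathbb Z$ for large $k$. Also $R_kP(p_k)=2\pi i\,m_k+o(1)$. Hence (2) gives
$$\frac{t_\gamma(\rho_k)}{t_\gamma(\tilde\rho_k)}\to1,\qquad \frac{\log|t_\gamma(\rho_k)|}{R_k}\to i(F,\gamma).$$
Taking products gives the same limits for multicurves. Since $F$ is generic, distinct multicurves have distinct growth rates. So one term dominates the multicurve expansion of any nonzero $f\in\mathcal A$, and it is the same term for both sequences. Thus $f(\rho_k)$ and $f(\tilde\rho_k)$ are nonzero for large $k$, and
$$f(\rho_k)/f(\tilde\rho_k)\to1\qquad\text{for every }f\in\mathcal A\setminus\{0\}.\tag{4}$$

**Step 3: all functions agree exactly.** This step is a complex analogue of Thom's lemma, which distinguishes the real roots of a polynomial by the signs of its derivatives.

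The functions $t_1,\dots,t_N$ are algebraically independent. Indeed, apply Lemma 3 at a point of $U$ with $\mathbb Q$-independent coordinates: distinct monomials in the $t_j$ then grow at distinct rates.

Let $f\in\mathcal A$. By (C), $f$ is a root of a nonzero polynomial $\Pi$ with coefficients in $\mathbb C[t_1,\dots,t_N]$. Take $\Pi$ of least degree $d$. Then $\Pi^{(m)}(f)\neq0$ in $\mathcal A$ for $1\le m\le d$.

By Step 1, evaluating the coefficients of $\Pi$ at $\rho_k$ or at $\tilde\rho_k$ gives the same complex polynomial $\Pi_k$. Both $x_k=f(\rho_k)$ and $y_k=f(\tilde\rho_k)$ are roots of it. By (4), $\Pi_k\ne0$ for large $k$, and
$$\Pi_k^{(m)}(x_k)\big/\Pi_k^{(m)}(y_k)\to1\qquad(1\le m\le d).$$

Suppose that $x_k\neq y_k$ for infinitely many $k$. Rescale the polynomials $s\mapsto\Pi_k(x_k+s(y_k-x_k))$ to have norm one, and pass to a convergent subsequence. The limit $\phi\ne0$ satisfies $\phi(0)=\phi(1)=0$ and $\phi^{(m)}(0)=\phi^{(m)}(1)$ for all $m$. Thus $\phi(s+1)=\phi(s)$. A periodic polynomial is constant, so $\phi=0$, a contradiction.

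Therefore $f(\rho_k)=f(\tilde\rho_k)$ for large $k$. Apply this to a finite set of generators of $\mathcal A$. For large $k$, the irreducible representations $\rho_k$ and $\tilde\rho_k$ have the same character, so they are conjugate. They define a point of $\chi_X\cap\chi_Y$.

**Step 4: conclusion.** Since $R_k^2q_k\to\infty$ in $Q(X)$, infinitely many of these points are distinct.

A nonzero common tangent vector of $\chi_X$ and $\chi_Y$ at $\rho_k$ would give a nonzero vector in the kernel of $dP_{R_k}$ at $p_k$. That derivative is invertible for large $k$. As both submanifolds have half the ambient dimension, they meet transversely there.

Finally, Step 2 and (D) give $R_k^{-1}\log|t_\delta(\rho_k)|\to i(F,\delta)$ for every $\delta\in\pi_1\Sigma$. So $\rho_k$ converges to $[F]$ in the Morgan–Shalen compactification. This proves Theorem 2, and with it Theorem 1. ∎
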